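\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=28mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\cliques}{\textup{cliques}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\eps}{\varepsilon}

\title{Counting $k$-Cliques in $K_t$-Minor-Free Graphs:\\ Exact Bounds and a Threshold at $k=t^{1/4}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\emph{Abstract.} How many $k$-cliques can an $n$-vertex graph have if it has no $K_t$-minor? Wood answered this question for $t\le 9$. For large $t$, Shi and Wei answered it up to a factor $1+o(1)$ in the exponent. We prove a sharp linear bound, and find all graphs that attain it, for large $t$ and every $k$ between $t^{1/4+o(1)}$ and $(\frac{\sqrt5-1}{2}-o(1))t$. These graphs are cockades of Tur\'an graphs. The exponent $\frac14$ is best possible. Below it random graphs do better, and the answer jumps each time $k$ passes one of $t^{1/4},t^{1/9},t^{1/16},\dots$.

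\section{Introduction}

Let $\cliques(G,k)$ denote the number of cliques of size $k$ in a graph $G$, and let $\cliques(n,t,k)$ be its maximum over all $n$-vertex graphs with no $K_t$-minor. For $k=2$ this is the classical extremal function for complete minors. It was found for $t\le9$ by Dirac~\cite{Dirac}, Mader~\cite{Mader}, J{\o}rgensen~\cite{Jor} and Song and Thomas~\cite{ST}. For large $t$ it has order $nt\sqrt{\log t}$ by Kostochka~\cite{Kos} and Thomason~\cite{Tho}.

Wood~\cite{Wood} determined $\cliques(n,t,k)$ for $t\le 9$ and every $k$. Apart from three pairs $(t,k)$, for which it can be larger by one, the answer is
\begin{equation}\label{tree}
\binom{t-2}{k-1}\left(n-\frac{(k-1)(t-1)}{k}\right),
\end{equation}
the number of $k$-cliques in a $(t-2)$-tree. For large $t$, Fox and Wei~\cite{FW}, improving on Lee and Oum~\cite{LO}, bounded the total number of cliques by $3^{2t/3+o(t)}n$.

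The work closest to ours is that of Shi and Wei~\cite{SW}. Write $T(n,w)$ for the Tur\'an graph with $n$ vertices and $w$ classes, and put
$$T_w:=T(2t-1-w,\,w)\qquad(1\le w\le t-1).$$
Shi and Wei proved that if $t-k\gg\log t$ then $\cliques(n,t,k)\le C^{1+o(1)}n$, where $C$ is the number of $k$-cliques per vertex in the graph $T_w$ with the most $k$-cliques. When $k$ is a power of $t$, this statement leaves a factor $t^{o(k)}$ undetermined.

Our main result is exact. A \emph{$(T_w,w)$-cockade} is either $T_w$ or a graph formed from two smaller $(T_w,w)$-cockades by identifying a $w$-clique of one with a $w$-clique of the other. Define
$$\rho_w:=\frac{\cliques(T_w,k)-\binom wk}{2t-1-2w},\qquad f_w(n):=\rho_w(n-w)+\binom wk,\qquad \lambda:=\frac{\sqrt5-1}{2}.$$
The $(T_{t-1},t-1)$-cockades are $(t-2)$-trees, and $f_{t-1}(n)$ equals \eqref{tree}.

\begin{thm}\label{Main}
Let $t$ be sufficiently large, let $n\ge t$, and let
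\begin{equation}\label{range}
t^{1/4}\log^3t\ \le\ k\ \le\ \lambda t-t^{1/2}\log^3t .
\end{equation}
Then every $K_t$-minor-free graph $G$ on $n$ vertices satisfies
$$\cliques(G,k)\le\max_{1\le w\le t-1}f_w(n),$$
with equality if and only if $G$ is a $(T_w,w)$-cockade for some $w$ attaining the maximum.
\end{thm}

Thus, if $w$ is the least index that maximises $\rho_w$, then $\cliques(n,t,k)=f_w(n)$ for all large $n\equiv w\pmod{2t-1-2w}$, and $\cliques(n,t,k)=\rho_wn+O_t(1)$ for all $n$.

The second theorem shows that the lower end of \eqref{range} is optimal up to logarithmic factors, and describes what happens below it.

\begin{thm}\label{Stairs}
Let $k=k(t)\to\infty$.
\begin{enumerate}
\item[(a)] If $k\le t^{1/4}/\log t$ and $n\ge3t$, then $\cliques(n,t,k)\ge(\frac32-o(1))^k\max_wf_w(n)$.
\item[(b)] Let $\ell:=\ceil{\sqrt{\log t/\log k}\,}$. Assume that either $\ell\to\infty$, or $\ell\ge2$ is constant and $t^{1/\ell^2}\log^3t\le k\le t^{1/(\ell-1)^2}/\log^3t$. Then for all $n\ge\ell t$,
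$$\cliques(n,t,k)=e^{o(k)}\,\frac{(\ell t)^{k-1}}{k!}\,n.$$
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{Main} occupies Sections~\ref{sec:cock}--\ref{sec:small}. We show that a minimal counterexample is a single, nearly complete graph. The main difficulty arises when $k<\sqrt t$. That graph is then not known to be dense enough for the formula of Fox and Wei for the largest complete minor (Lemma~\ref{FoxWei}). We show instead that every vertex obstructing the formula costs more $k$-cliques than it can gain.

Logarithms are natural, and $L:=\log t$. Asymptotic notation refers to $t\to\infty$. We write $|G|$ for the number of vertices of $G$, $\omega(G)$ for its clique number, and $h(G)$ for the order of its largest complete minor. The subgraph induced by the neighbours of $v$ is $G(v)$. We identify vertex sets with the subgraphs they induce. A \emph{missing edge} is an edge of the complement, and the \emph{missing degree} of $G$ is the maximum degree of the complement. Let $r(G):=|G|-\omega(G)$. Deleting a vertex or adding an edge lowers $r$ by $0$ or $1$.

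Two classical results are used throughout. First, $K_t$-minor-free graphs have average degree $O(t\sqrt L)$ \cite{Kos,Tho}. Second, Zykov's theorem~\cite{Zykov} says that if $|G|=n$ and $\omega(G)\le w\le n$, then $\cliques(G,j)\le\cliques(T(n,w),j)$ for all $j$, and that for $2\le j\le w$ equality forces $G\cong T(n,w)$.

\section{Cockades}\label{sec:cock}

The one-vertex branch sets of a complete minor form a clique, so $2h(G)\le|G|+\omega(G)$. Hence $T_w$ has no $K_t$-minor. Pasting two $K_t$-minor-free graphs on a clique gives a $K_t$-minor-free graph. By induction, an $n$-vertex $(T_w,w)$-cockade has no $K_t$-minor and has exactly $f_w(n)$ cliques of size $k$. This proves the `if' part of Theorem~\ref{Main}.

Until the end of Section~\ref{sec:small} we assume \eqref{range}, and all implied constants are absolute. To estimate $\max_w\rho_w$, for $z>0$ define
$$Z(G):=\sum_{j\ge0}\cliques(G,j)z^j,\qquad W(G):=\sum_{j=0}^k\cliques(G,j)z^j,\qquad \theta:=\max_{i\ge1}\,(1+iz)^{1/(i+1)},$$
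where $i$ ranges over integers. Note that $\sqrt{1+z}\le\theta\le1+z$. A complete multipartite graph with class sizes $n_1,n_2,\dots$ has $Z=\prod_i(1+n_iz)$. So Zykov's theorem gives
\begin{equation}\label{Zyk}
W(G)\le Z(G)\le\theta^{|G|+\omega(G)}.
\end{equation}
A \emph{random clique} is chosen with probability proportional to $z^{\text{size}}$. In a complete multipartite graph it meets the classes independently, and it meets a class of size $i$ with probability $iz/(1+iz)$.

\begin{lem}\label{Choice}
There is $z\le1/\lambda$ with $z=\Theta(k/t)$ and $\log\theta=\Theta(z)$ such that
$$\max_w\cliques(T_w,k)\ge t^{-O(1)}\theta^{2t}z^{-k},$$
and one of the following holds:
$$\text{\textup{(A)}}\quad\theta^2\ge(1+z)e^{\Omega(z)};\qquad\qquad\text{\textup{(B)}}\quad z>\tfrac32\ \text{ and }\ k\le\tfrac{z}{1+z}\,t-\sqrt t\,L^3 .$$
\end{lem}

\begin{proof}
Call $i$ \emph{optimal} if it attains the maximum defining $\theta$. We have
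\begin{equation}\label{golden}
(1+2z)^2-(1+z)^3=z(1+z-z^2),
\end{equation}
and $(1+(i+1)z)/(1+iz)$ decreases with $i$. So $i=1$ is optimal if and only if $z\ge1/\lambda$. For $z\le1/\lambda$ we have $z/4\le\log\theta\le z$. An optimal $i$ then satisfies $1+iz\ge e^{iz/4}$, and so $iz<10$.

As a function of $\log z$, the function $\log\theta$ is convex. Its one-sided derivatives have the form $a_i:=\frac{iz}{(i+1)(1+iz)}$ with $i$ optimal. They tend to $0$ as $z\to0$, and the right derivative at $z=1/\lambda$ is $\lambda/2>k/(2t-1)$. Hence there are $z\le1/\lambda$ and optimal $i,j$, possibly equal, with $a_i\le k/(2t-1)\le a_j$. Both $a_i$ and $a_j$ lie in $[z/22,z]$, so $z=\Theta(k/t)$.

Choose reals $x,y\ge0$ with $x(i+1)+y(j+1)=2t-1$ and $x(i+1)a_i+y(j+1)a_j=k$. Let $T$ be complete multipartite with $\floor x$ classes of size $i$ and $\floor y$ further classes of size $j$. Then $|T|+\omega(T)\le2t-1$ and $Z(T)\ge\theta^{2t-1}/121$.

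The size of a random clique of $T$ is a sum of two independent binomial variables, and its mean lies in $(k-2,k]$. The success probabilities lie in $[\frac1t,\frac{10}{11}]$, so the total number of trials is between $k$ and $t-1$. Each variable takes a value within $1$ of its mean with probability at least $1/t$. The probabilities of consecutive values differ by a factor $t^{O(1)}$. So the sum equals $k$ with probability $t^{-O(1)}$. Since $\cliques(T,k)\le\cliques(T_{\omega(T)},k)$, the stated lower bound follows.

If $z\le\frac32$ then \eqref{golden} gives (A). If $z=1/\lambda$ then $\frac z{1+z}=\lambda$, and (B) follows from \eqref{range}. If $\frac32<z<1/\lambda$ then $j\ge2$, so $a_j\le0.26$ and $k\le0.52t$. As $\frac z{1+z}>0.6$, again (B) holds.
\end{proof}

Fix this $z$, and put $\gamma:=\theta^{2t}z^{-k}e^{-L^2}$. Then
\begin{equation}\label{gamma}
\binom tk<\gamma\qquad\text{and}\qquad\max_w\rho_w>t\gamma .
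\end{equation}
Indeed, $\binom tkz^k$ is at most $(1+z)^t\le\theta^{2t}e^{-\Omega(k)}$ in case (A). In case (B) it is at most $(1+z)^te^{-2L^6}$ by Hoeffding's inequality. The second inequality follows from the first and Lemma~\ref{Choice}.

\section{Graphs with Few Missing Edges}

\begin{lem}[Fox and Wei {\cite[Lemma 2.1]{FW}}]\label{FoxWei}
If $G$ has missing degree at most $\Delta$ and $r(G)\ge2\Delta^2+2$, then $h(G)=\floor{(|G|+\omega(G))/2}$.
\end{lem}

It follows that every graph $G$ with missing degree at most $\Delta$ satisfies
\begin{equation}\label{crude}
|G|+\omega(G)\le2h(G)+2\Delta^2+1 .
\end{equation}
The next lemma has a weaker conclusion, but allows missing degree of order $|G|^{3/4}$. It is the source of the exponent $\frac14$. (Blasiak~\cite{Bla} anticipated this order for random graphs.) Two disjoint vertex sets \emph{touch} if some edge joins them.

\begin{lem}\label{Pairing}
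Let $\eps:=10^{-3}$. Let $G$ have $N\ge1/\eps$ vertices and missing degree at most $\Delta\le\eps N$. Let $A$ be a set of at most $\eps N$ vertices such that $G-A$ has missing degree at most $m$, where $\Delta^3m\le(\eps N)^3$. Suppose that some pairs of vertices are forbidden, with each vertex in at most $\eps N$ forbidden pairs. Then $G$ has a matching of $\floor{N/2}$ edges that pairwise touch and are not forbidden.
\end{lem}

\begin{proof}
Let $C(u,v)$ be the set of common non-neighbours of $u$ and $v$. Call $uv$ \emph{allowed} if it is an edge, is not forbidden, is not contained in $A$, and satisfies
$$|C(u,v)|\le\frac{\Delta^2}{\eps N}\qquad\text{and}\qquad|C(u,v)\setminus A|\le\frac{\Delta m}{\eps N}.$$
For each $u$ we have $\sum_v|C(u,v)|\le\Delta^2$ and $\sum_{v\notin A}|C(u,v)\setminus A|\le\Delta m$. So $u$ lies in at most $5\eps N$ pairs that are not allowed. If $uv$ is allowed, then any allowed pair that is disjoint from $uv$ and does not touch it lies in $C(u,v)$ and has an end outside $A$. There are at most $\Delta^3m/(\eps N)^2\le\eps N$ such pairs.

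Take two disjoint sets of $N':=\floor{N/2}$ vertices and a uniformly random perfect matching between them. There are two kinds of bad event: a given pair that is not allowed is used, or two given disjoint allowed pairs that do not touch are both used. The bad events involving any one vertex have total probability at most
$$\frac{5\eps N}{N'}+\frac{N'\cdot\eps N}{N'(N'-1)}\le13\eps .$$
Joining two events when they share a vertex gives a negative dependency graph \cite{ES,LS}. The lopsided local lemma says that all bad events can be avoided if, in such a graph, each event and its neighbours have total probability at most $\frac14$. Here the total is at most $52\eps$.
\end{proof}

\begin{lem}\label{Edge}
Let $G$ be a graph on $n$ vertices.
\begin{enumerate}
\item[(a)] If $G$ has missing degree $O(1/z)$, then adding a missing edge multiplies $Z(G)$ by $1+\Omega(z^2)$.
\item[(b)] If $n\ge10k$ and $G$ has missing degree at most $n/(10k)$, then adding a missing edge multiplies $\cliques(G,k)$ by $1+\Theta(k^2/n^2)$. Also, each vertex lies in at most a fraction $2k/n$ of the $k$-cliques.
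\end{enumerate}
\end{lem}

\begin{proof}
The cliques created by adding $xy$ correspond to the cliques of $H:=N(x)\cap N(y)$.

(a) Deleting a vertex divides $Z$ by at most $1+z$. So $Z(H)\ge(1+z)^{-O(1/z)}Z(G)$.

(b) Write $c_j:=\cliques(G,j)$. A clique of size less than $k$ has at least $n/2$ common neighbours. Hence $\frac n2c_{j-1}\le jc_j\le nc_{j-1}$ for $1\le j\le k$. So each vertex is in at most $c_{j-1}\le\frac{2k}nc_j$ cliques of size $j$. At most $n/(5k)$ vertices lie outside $H$, whence $\frac35c_{k-2}\le\cliques(H,k-2)\le c_{k-2}$. Finally, $c_{k-2}=\Theta(k^2/n^2)\,c_k$.
\end{proof}

Call a graph $G$ \emph{rich} if it has no $K_t$-minor, $|G|\le t^2$ and $W(G)\ge\theta^{2t}e^{-2L^2}$. Put $D:=\ceil{24L^2/\log\theta}=O(L^2/z)$. The next proof uses the peeling process of \cite{KW,LO,FW}. The idea of making extra branch sets from the discarded vertices appears in~\cite{SW}.

\begin{lem}\label{Peel}
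Every rich graph $G$ has an induced subgraph $X_0$ with missing degree at most $D$ such that $W(X_0)\ge\theta^{\,t+h(X_0)}e^{-O(L^2)}$.
\end{lem}

\begin{proof}
Start with $H=G$. While $H$ has missing degree at least $D$, take a vertex $v$ with the most non-neighbours. We have $W(H)\le W(H-v)+zW(H(v))$. If $W(H-v)\ge(1-t^{-2})W(H)$, replace $H$ by $H-v$. Otherwise $W(H(v))\ge t^{-3}W(H)$, and we \emph{restrict}, replacing $H$ by $H(v)$. Let $X_0$ be the final graph. The steps of the first kind together divide $W$ by at most $4$.

Group the steps into $O(L)$ phases. In each phase the missing degree lies in $[\delta,2\delta)$ for some $\delta=2^iD$. Consider a phase that takes $H_1$ to $H_2$ and has $p\ge12$ restrictions. Then $R:=V(H_1)\setminus V(H_2)$ has at least $p\delta$ vertices.

We claim that every $R'\subseteq R$ with $|R'|\ge6\delta$ contains a connected dominating set of $H_1$ of size at most $4L$. Pick $u\in R'$. It has at least $4\delta$ neighbours in $R'$, and each vertex of $H_1$ is adjacent to at least half of them. So we can greedily choose at most $\log_2(t^2)+1$ of them that dominate $H_1$. Adding $u$ proves the claim.

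Thus $R$ contains at least $(p-6)\delta/(4L)\ge pD/(8L)$ disjoint connected dominating sets, and so $h(H_1)\ge h(H_2)+pD/(8L)$. Therefore $t^{3p}\le t^{36}\theta^{h(H_1)-h(H_2)}$. This also holds for a phase with $p<12$. Multiplying over the phases gives $W(G)\le e^{O(L^2)}\theta^{\,t-h(X_0)}W(X_0)$.
\end{proof}

\section{Minimal Counterexamples}

Call a non-empty $K_t$-minor-free graph \emph{reduced} if adding any missing edge creates a $K_t$-minor, no clique (including the empty one) separates it, and each vertex is in at least $\gamma$ cliques of size $k$. Sections~\ref{sec:large} and~\ref{sec:small} prove the following.

\begin{prop}\label{Reduced}
For every reduced graph $G$ on $n$ vertices there are $w'\le w$ with $\omega(G)\le w\le\min\{n,t-1\}$ such that
$$\cliques(G,k)\le\binom wk+\rho_{w'}(n-w),$$
with equality only if $G\cong T_w$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Main}, assuming Proposition~\ref{Reduced}]
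Let $\mu_w:=\max\{\gamma,\rho_1,\dots,\rho_w\}$, with $\mu_0:=\gamma$. We claim that for every $K_t$-minor-free graph $G$ on $n\ge1$ vertices there is $w$ with $\omega(G)\le w\le\min\{n,t-1\}$ such that
\begin{equation}\label{ind}
\cliques(G,k)\le\binom wk+\mu_w(n-w),
\end{equation}
and such that, if equality holds and $\mu_w>\mu_{w-1}$, then $G$ is $K_w$ or a $(T_w,w)$-cockade. Take a counterexample $G$ with the fewest vertices, and then with the most edges. It is not complete. We show that it is reduced, which contradicts Proposition~\ref{Reduced}.

Suppose that $G+e$ has no $K_t$-minor for some missing edge $e$. The index $w$ for $G+e$ satisfies \eqref{ind} for $G$. If equality holds and $\mu_w>\mu_{w-1}$, then $w\ge k$ and $G+e$ is $K_w$ or a $(T_w,w)$-cockade. Then $e$ lies in a $k$-clique, which contradicts equality. So $w$ works for $G$, a contradiction.

Suppose that $G$ is obtained by pasting smaller graphs $G_1$ and $G_2$ on a $p$-clique. Let their indices be $w_1\ge w_2\ge p$. Then
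$$\cliques(G,k)\le\binom{w_1}k+\mu_{w_1}(|G_1|-w_1)+\binom{w_2}k-\binom pk+\mu_{w_2}(|G_2|-w_2).$$
By \eqref{gamma}, $\binom{w_2}k-\binom pk<\gamma(w_2-p)$ unless $w_2=p$. So \eqref{ind} holds with $w=w_1$. If equality holds and $\mu_w>\mu_{w-1}$, then $p=w_2=w$, and both $G_i$ are $(T_w,w)$-cockades. Then so is $G$, a contradiction.

Finally, suppose that some vertex $v$ is in fewer than $\gamma$ cliques of size $k$. Let $R$ be a maximum clique. Since $G$ is not complete and has no separating clique, some edge $uv$ is not contained in $R$. The graph $G/uv$ contains a copy of $G-v$ and has clique number at least $|R|$. So its index gives \eqref{ind} for $G$ with strict inequality. This contradiction proves the claim.

Now let $n\ge t$. If $\mu_w=\gamma$, then the right side of \eqref{ind} is at most $\gamma n\le t\gamma(n-t+1)$. By \eqref{gamma} this is less than $\max_jf_j(n)$. Otherwise let $w'\le w$ be least with $\rho_{w'}=\mu_w$. By \eqref{gamma}, the right side of \eqref{ind} is at most $f_{w'}(n)$, and is smaller unless $w'=w$. If $w'=w$ then $\mu_w>\mu_{w-1}$, so equality forces $G$ to be a $(T_w,w)$-cockade.
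\end{proof}

Call a vertex \emph{low} if its degree is at most $t^2$. In a reduced graph $G$ at least half of the vertices are low. For every low vertex $v$ the graph $G(v)$ is rich, since $W(G(v))\ge\gamma z^{k-1}$.

Let $M:=\floor{t^{1/5}}$ if $k>t/L^7$, and $M:=\floor{t/\log L}$ if $k\le t/L^7$. A graph $X$ is a \emph{core} if
\begin{enumerate}
\item[(C1)] its missing degree is at most $\sqrt M$;
\item[(C2)] $r(X)\ge4M$;
\item[(C3)] every $S\subseteq V(X)$ with $r(S)\ge M$ has a subset $S'$ of size at most $M$ such that turning $S'$ into a clique creates a $K_t$-minor in $X$.
\end{enumerate}
We shall see that every rich graph has an induced core. First we show that the cores of a reduced graph almost coincide.

\begin{lem}\label{OneCore}
If $X$ and $Y$ are induced cores of a reduced graph $G$, then $|Y\setminus X|<3M$.
\end{lem}

\begin{proof}
In the complement of a core, each vertex has at most $M$ other vertices within distance two. So, given disjoint subsets $S$ and $J$ of a core with $|S|\le M$ and $|J|\ge2M$, we can greedily give each $x\in S$ its own \emph{helper} $x'\in J$, such that $xx'$ is an edge that dominates the core.

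Suppose that $|Y\setminus X|\ge3M$. Take a largest family of disjoint paths from $X$ to $Y$, each meeting $X$ only in its first vertex and $Y$ only in its last. Let $S_X$ and $S_Y$ be the sets of first and last vertices. Both contain $X\cap Y$.

Assume that $r(S_X)\ge M$, and take $S'\subseteq S_X$ as in (C3). Let $S''$ be the set of last vertices of the paths starting in $S'$. Give the vertices of $S''$ helpers in $Y\setminus(X\cup S'')$. Contract each of these paths, together with its helper, into its first vertex. This turns $S'$ into a clique and retains $X$, so $G$ has a $K_t$-minor. Hence $r(S_X)<M$. By (C2), $|X\setminus Y|\ge|X\setminus S_X|>3M$. By symmetry, $r(S_Y)<M$ and $|Y\setminus S_Y|>3M$.

By Menger's theorem, $G$ has a separation $(V_1,V_2)$ with $X\subseteq V_1$ and $Y\subseteq V_2$, such that $S:=V_1\cap V_2$ consists of one vertex from each path. Fewer than $M$ vertices of $S_X$ lie outside a maximum clique of $S_X$. Give them helpers in $X\setminus S_X\subseteq V_1\setminus S$. Contract the helpers and the initial segments of the paths into $S$. This shows that $G[V_2]$, with $S$ made a clique, is a minor of $G$. The same holds for $G[V_1]$. So making $S$ a clique in $G$ creates no $K_t$-minor. As $G$ is reduced, $S$ is already a clique. But $S$ separates $X\setminus S_X$ from $Y\setminus S_Y$, a contradiction.
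\end{proof}

\section{\boldmath $k$-Cliques with $k>t/\log^7t$}\label{sec:large}

In this section $1/z=O(L^7)$ and $M=\floor{t^{1/5}}$.

\begin{lem}\label{LargeCore}
Every rich graph has an induced core $X$ with $|X|<2t$ and $r(X)\ge\sqrt t$, such that adding any $\floor{M/2}$ missing edges to $X$ creates a $K_t$-minor.
\end{lem}

\begin{proof}
Take $X_0$ from Lemma~\ref{Peel}. Put $\omega:=\omega(X_0)$ and $Q:=L^4/z$. By \eqref{Zyk} and \eqref{crude},
$$\theta^{\,t+h(X_0)}e^{-O(L^2)}\le W(X_0)\le\theta^{|X_0|+\omega}\le\theta^{2h(X_0)}e^{O(Q)}.$$
Since $h(X_0)<t$, all four terms equal $\theta^{2t}e^{\pm O(Q)}$. In particular, $|X_0|+\omega=2t\pm O(L^{18})$.

Suppose that $\omega>t-\sqrt t$. In case (A) of Lemma~\ref{Choice}, $W(X_0)\le(1+z)^{t+2\sqrt t}\le\theta^{2t}e^{-\Omega(k)}$, which is too small. In case (B) we have $Q=O(L^4)$. A random clique of $T:=T(|X_0|,\omega)$ has expected size at least $\frac z{1+z}\omega\ge k+\sqrt t(L^3-1)$. Hoeffding's inequality gives
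$$W(X_0)\le W(T)\le e^{-L^6}Z(T)\le\theta^{2t}e^{O(L^4)-L^6},$$
which is again too small. So $\omega\le t-\sqrt t$ and $r(X_0)\ge2\sqrt t-O(L^{18})$. Lemma~\ref{FoxWei} now gives $|X_0|+\omega<2t$.

Let $X$ be an induced subgraph of $X_0$ that maximises $Z(X)\theta^{-|X|/2}$, and put $x:=|X_0|-|X|$. Then
$$\theta^{2t-x/2}e^{-O(Q)}\le Z(X)\le\theta^{2t-x}.$$
Hence $x=O(Q/z)$, so $Z(X)\ge\theta^{2t}e^{-O(Q)}$ and $r(X)\ge\frac32\sqrt t$. Suppose that $v$ has $j$ non-neighbours in $X$. Since $Z(X)=Z(X-v)+zZ(X(v))$, the choice of $X$ gives $1\le\theta^{-1/2}+z\theta^{-(j+1)/2}$. So $j=O(1/z)$. Thus (C1) and (C2) hold.

Add $\floor{M/2}$ missing edges to $X$, giving $X'$. By Lemma~\ref{Edge}(a), $Z(X')\ge\theta^{2t}e^{\Omega(z^2M)-O(Q)}>\theta^{2t}$. So $|X'|+\omega(X')>2t$ by \eqref{Zyk}. As $r(X')\ge\sqrt t$, Lemma~\ref{FoxWei} gives a $K_t$-minor. Finally, if $r(S)\ge M$, then a maximal matching of missing edges in $S$ has at least $M/2$ edges. This gives (C3).
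\end{proof}

\begin{proof}[Proof of Proposition~\ref{Reduced} for $k>t/L^7$]
Fix a core $X$ in $G$ as in Lemma~\ref{LargeCore}. Every low vertex has a core in its neighbourhood. By Lemma~\ref{OneCore}, it is adjacent to all but fewer than $3M$ vertices of $X$. Its neighbours in $X$ therefore span at least $r(X)-3M>M$ missing edges. If $M$ low vertices lay outside $X$, we could contract them into $X$ to create $M$ different missing edges, and hence a $K_t$-minor.

So $n\le2(2t+M)$, and every vertex is low. It follows that $G$ has missing degree at most $4M$. Since $r(G)\ge\sqrt t\ge32M^2+2$, Lemma~\ref{FoxWei} gives $n\le2t-1-w$, where $w:=\omega(G)$. Note that $k\le w<n$.

Let $c(N):=\cliques(T(N,w),k)$. For $N>w$,
$$c(N)-c(N-1)=\cliques\big(T(N-\ceil{N/w},w-1),\,k-1\big).$$
This is non-decreasing in $N$, and is larger for $N=w+2$ than for $N=w+1$. The linear function $f_w$ agrees with $c$ at $w$ and at $2t-1-w$. So $c(n)\le f_w(n)$, with equality only if $n=2t-1-w$. Zykov's theorem completes the proof, with $w'=w$.
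\end{proof}

\section{\boldmath $k$-Cliques with $t^{1/4}\log^3t\le k\le t/\log^7t$}\label{sec:small}

In this section $z=O(L^{-7})$, $1/z=O(t^{3/4}/L^3)$ and $M=\floor{t/\log L}$. Define
$$s:=t\sqrt z+L^2/z,\qquad\Delta:=Ls,\qquad d:=z^{-2/3}.$$
The two bounds on $z$ give
\begin{equation}\label{est}
\Delta z^{-1/3}=O(tL^{-1/6})=o(M),\qquad d^2=O(t/L^4),\qquad L/\sqrt z=o(d),\qquad D=o(t^{3/4}).
\end{equation}
Taking $i=\ceil{z^{-1/2}}$ in the definition of $\theta$ shows that
\begin{equation}\label{theta}
\log\theta\ge z-O(z^{3/2}).
\end{equation}

\begin{lem}\label{Sparse}
Let $H$ be a graph on $N=(2+o(1))t$ vertices with $Z(H)\ge(1+z)^Ne^{-O(z\Delta)}$. Put $m:=\floor{N/(10k)}=\Theta(1/z)$. Let $F$ be a maximal spanning subgraph of the complement of $H$ with maximum degree at most $m$. Define
$$A:=\{v:\deg_F(v)=m\}\ \subseteq\ B:=\{v:\deg_F(v)\ge d\}.$$
Then every missing edge of $H-A$ is in $F$, and $|B|=o(M)$.
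\end{lem}

\begin{proof}
The first statement holds by maximality. The complement of $F$ contains $H$. Add the edges of $F$ to it one at a time. By Lemma~\ref{Edge}(a), $(1+z)^N\ge Z(H)e^{\Omega(z^2|E(F)|)}$. So $|E(F)|=O(\Delta/z)$, and $|B|\le2|E(F)|/d=O(\Delta z^{-1/3})=o(M)$.
\end{proof}

\begin{lem}\label{SmallCore}
Every rich graph has an induced subgraph $X_0$ with missing degree at most $D$, such that $2t-O(s)\le|X_0|<2t$ and $Z(X_0)\ge e^{2tz-O(zs)}$. Moreover, $X_0$ has an induced core $X$ with $|X|\ge2t-o(M)$.
\end{lem}

\begin{proof}
Take $X_0$ from Lemma~\ref{Peel}. Since $W(X_0)\le e^{z|X_0|}$, \eqref{theta} gives $|X_0|\ge t+h(X_0)-O(s)$. As $D=o(t^{3/4})$, Lemma~\ref{Pairing} with $A=\emptyset$ gives $h(X_0)\ge\floor{|X_0|/2}$. The bounds on $|X_0|$ and $Z(X_0)$ follow.

Apply Lemma~\ref{Sparse} to $X_0$, and let $X:=X_0-B$. Then $|X|\ge2t-o(M)$, and $X$ has missing degree less than $d$. This gives (C1) and (C2). Now turn any $M$ vertices of $X$ into a clique, giving $X'$. Then $|X'|+\omega(X')\ge2t$. Either $\omega(X')\ge t$ or Lemma~\ref{FoxWei} applies to $X'$. In both cases $X'$ has a $K_t$-minor. This gives (C3).
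\end{proof}

For the rest of this section, $G$ is a reduced graph on $n$ vertices.

\begin{lem}\label{Order}
We have $n=2t\pm O(\Delta)$ and $Z(G)\ge(1+z)^ne^{-O(z\Delta)}$, and $G$ has missing degree $O(\Delta)$.
\end{lem}

\begin{proof}
Fix $X\subseteq X_0$ in $G$ as in Lemma~\ref{SmallCore}. By Lemma~\ref{OneCore}, every low vertex has at most $4M$ non-neighbours in $X_0$. Let $j:=2t-|X_0|$, so $1\le j=O(s)$. Suppose that there is a set $U$ of $8j\ceil{2L}$ low vertices outside $X_0$. Call $x\in X_0$ \emph{typical} if it has at most $|U|/8$ non-neighbours in $U$. At most $32M$ vertices of $X_0$ are not typical.

We build $j$ disjoint stars in turn. Each has a typical centre and at most $\ceil{2L}$ leaves in $U$, and its leaves dominate all typical vertices. Pick a new typical centre. It has at least $\frac34|U|$ unused neighbours in $U$, and every typical vertex is adjacent to at least half of these. So at most $\log_2(2t)+1\le2L$ greedily chosen leaves suffice.

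Apply Lemma~\ref{Pairing} to the other $2t-2j$ vertices of $X_0$, forbidding pairs with no typical vertex. The resulting $t-j$ edges and the $j$ stars are the branch sets of a $K_t$-minor. This is a contradiction.

So $G$ has at most $2t+O(\Delta)$ low vertices. Hence $n\le5t$, and every vertex is low. By Lemma~\ref{SmallCore}, every vertex has degree at least $2t-O(s)$. This gives the bounds on $n$ and on the missing degree. Finally, $Z(G)\ge Z(X_0)$.
\end{proof}

Let $m,F,A,B$ be given by Lemma~\ref{Sparse} applied to $G$. Let $e_B$ be the number of edges of $F$ that meet $B$. The next lemma replaces Lemma~\ref{FoxWei}. It excludes some vertices from the clique, but each excluded vertex accounts for $\Omega(d)$ missing edges.

\begin{lem}\label{Usable}
There is a set $Y\subseteq V(G)\setminus B$ with $n-|Y|\le6e_B/d$ and $n+\omega(Y)\le2t-1$.
\end{lem}

\begin{proof}
Forbid all pairs inside $B$. Also forbid $uv$ if $u\in B$, $v\notin B$, and $u$ and $v$ have more than $\deg_F(u)/d$ common non-neighbours outside $B$.

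We check that each vertex is in $o(t)$ forbidden pairs. This is clear for vertices outside $B$. A vertex $u\in B\setminus A$ has at most $\deg_F(u)$ non-neighbours outside $B$. A vertex $u\in A$ has $O(\Delta)$ of them, and $\deg_F(u)=\Theta(1/z)$. Since $z\Delta\ge1$, in both cases the number is $O(z\Delta\deg_F(u))$. Each of these non-neighbours has fewer than $d$ non-neighbours outside $B$. So the number of $v\notin B$ with $uv$ forbidden is $O(z\Delta d^2)=O(\Delta z^{-1/3})=o(t)$.

By \eqref{est}, $\Delta^3m=o(t^3)$. Apply Lemma~\ref{Pairing} to $G$, first setting aside a vertex outside $B$ if $n$ is odd. Let $P$ be the set of edges of the matching that meet $B$. These edges cover $B$, and each has one end outside $B$. Let $V'$ be the set of vertices of $G$ not covered by $P$. Let $Y$ be the set of vertices of $V'$ that touch every edge of $P$. Then
$$n-|Y|\le\sum_{u\in B}\Big(2+\frac{\deg_F(u)}d\Big)\le\frac3d\sum_{u\in B}\deg_F(u)\le\frac{6e_B}d.$$

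Let $K$ be a maximum clique of $Y$. Then $|V'\setminus K|\ge t-o(t)$. Form an auxiliary graph on $V'\setminus K$ from those edges of $G$ that dominate $G-B$. Its missing degree is at most $d^2=o(t)$. By Dirac's theorem on Hamilton cycles, it has a matching $P'$ covering all but at most one vertex.

Consider the vertices of $K$, the edges of $P$ and the edges of $P'$. Each of these sets contains a vertex outside $B$, so each edge of $P'$ touches all the others. The remaining pairs touch by the choice of $P$, $Y$ and $K$. Hence $|K|+\floor{(n-|K|)/2}\le t-1$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Reduced} for $k\le t/L^7$]
Take $Y$ from Lemma~\ref{Usable}, and put
$$b:=n-|Y|,\qquad w_0:=\ceil{t\sqrt z/L},\qquad w_1:=\max\{w_0,\,2t-1-n\}.$$
Then $\omega(Y)\le w_1=o(t)$ and $b=O(\Delta z^{-1/3})=o(t)$. By \eqref{est}, $n/w_1=o(d)$. In particular, Lemma~\ref{Edge}(b) applies to the Tur\'an graphs below.

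Let $G_1\supseteq G$ be the complement of $F$. Let $G_2$ and $G_3$ be obtained from $G[Y]$ and from $T(|Y|,w_1)$ respectively by adding $b$ vertices adjacent to all other vertices. We make three comparisons.
\begin{itemize}
\item Since $G_1[Y]=G[Y]$, the graph $G_2$ arises from $G_1$ by adding at least $e_B\ge db/6$ edges.
\item By Zykov's theorem, $\cliques(G_2,k)\le\cliques(G_3,k)$.
\item The graph $G_3$ arises from $T(n,w_1)$ by adding at most $bn/w_1=o(d)\,b$ edges.
\end{itemize}
By \eqref{est}, $z^2d=d^{-2}=\Omega(L^4/t)$. So Lemma~\ref{Edge}(b) gives
\begin{equation}\label{loss}
\cliques(G,k)\le e^{-\Omega(z^2db)}\,\cliques(T(n,w_1),k)\le e^{-3b/t}\,\cliques(T(n,w_1),k).
\end{equation}

If $w_1=2t-1-n$, put $w':=w_1$. Then $T(n,w_1)=T_{w'}$ has $f_{w'}(n)$ cliques of size $k$.

Otherwise $w_1=w_0>2t-1-n\ge0$, and we put $w':=2w_0$. Splitting each class of $T(n,w_0)$ in half gives $T(n,w')$ and adds $\Omega(t^2/w_0)$ edges. Deleting at most $2w_0$ vertices then gives $T_{w'}$. By Lemma~\ref{Edge}(b), these steps multiply the number of $k$-cliques by at least $\exp(\Omega(z^2t^2/w_0)-O(zw_0))$. This exceeds $1$, because $zt^2/w_0^2=\Omega(L^2)$. So
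$$\cliques(T(n,w_1),k)<\cliques(T_{w'},k)\le f_{w'}(n).$$

In both cases let $w:=\max\{w',\omega(G)\}\le t-1$. Then $w\le w'+b$ and $n-w\ge t/2$, so $n-w'\le(1+2b/t)(n-w)$. By \eqref{loss},
$$\cliques(G,k)\le e^{-3b/t}f_{w'}(n)\le\binom wk+\rho_{w'}(n-w).$$
Equality requires $b=0$ and $w=w'=2t-1-n$. In that case $G\cong T_w$ by Zykov's theorem.
\end{proof}

This completes the proof of Theorem~\ref{Main}.

\section{\boldmath Other Values of $k$}

We now prove Theorem~\ref{Stairs}. The symbols $s$ and $z$ are free again. Fix $\eta\in(0,\frac12)$; implied constants may depend on $\eta$. The first lemma adapts the calculation of Bollob\'as, Catlin and Erd\H os~\cite{BCE}. The second uses random branch sets, as in \cite{Kos,Tho}.

\begin{lem}\label{Random}
Let $k\to\infty$ with $k=o(t)$. Let $s=O(\sqrt L)$ be a positive integer, and let $q=o(1/k)$ satisfy $q^{s^2}\ge L^2/t$. Put $N:=\floor{(1-\eta)(s+1)t}$. Then $\cliques(n,t,k)\ge e^{-o(k)}N^{k-1}n/k!$ for all $n\ge N$.
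\end{lem}

\begin{proof}
Take a random graph on $N$ vertices in which each edge is missing independently with probability $q$. A $K_t$-minor has at least $j:=\ceil{\eta t}$ branch sets of size at most $s$. So such a minor exists with probability at most
$$N^{sj}(1-q^{s^2})^{\binom j2}\le\exp\big(O(tL^{3/2})-\Omega(tL^2)\big)\le e^{-t}.$$
The expected number of $k$-cliques is $\binom Nk(1-q)^{\binom k2}=e^{-o(k)}\binom Nk$. Graphs with a $K_t$-minor contribute at most $e^{-t}\binom Nk$ to it. So some $K_t$-minor-free graph on $N$ vertices has at least $e^{-o(k)}N^k/k!$ cliques of size $k$. Take $\floor{n/N}$ disjoint copies and add isolated vertices.
\end{proof}

\begin{lem}\label{Partition}
Let $C:=10/\eta$. Let $s=O(\sqrt L)$ be an integer with $s\ge2$, and let $q=o(1)$ satisfy $(2Cq)^{s^2}=o(1/t)$. For large $t$, every graph with $N\ge(1+\eta)st$ vertices and missing degree at most $qN$ has a $K_t$-minor.
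\end{lem}

\begin{proof}
Choose $j:=\floor{(1+\eta)t}$ disjoint $s$-sets uniformly at random. Call one \emph{good} if it is connected and dominates all but at most $(Cq)^sN$ vertices.

A disconnected $s$-set contains a vertex with at least $s/2$ non-neighbours in the set. This has probability at most $s2^s(2q)^{s/2}=o(1)$. The expected number of undominated vertices is at most $q^sN$. So each set is good with probability at least $1-\eta/10-o(1)$.

Given a good set, any one of the other sets fails to touch it with probability at most $(2Cq)^{s^2}=o(1/t)$. Hence the expected number of good sets that touch all the other sets is at least $(1-\eta/10-o(1))j\ge t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Stairs}]
(a) Each vertex of $T_w$ is in at most $\binom{2t}{k-1}$ cliques of size $k$. So $f_w(n)\le\binom{2t}{k-1}n\le e^{o(k)}(2t)^{k-1}n/k!$. Apply Lemma~\ref{Random} with $s=2$ and $q=(L^2/t)^{1/4}$, and let $\eta\to0$.

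(b) For the lower bound, apply Lemma~\ref{Random}. If $\ell$ is constant, take $s=\ell-1$ and $q=(L^2/t)^{1/s^2}$. If $\ell\to\infty$, then $\ell^2\log k=(1+o(1))L$, and we take $s=\floor{(1-\eta)\ell}$ and $q=k^{-1-\eta}$. In both cases $(1-2\eta)\ell t-1\le N\le\ell t$. Let $\eta\to0$.

For the upper bound, take $s=\ell$ and $q=t^{-1/\ell^2}/\sqrt L$ if $\ell$ is constant. Take $s=\ceil{(1+\eta)\ell}$ and $q=k^{-1+\eta}$ if $\ell\to\infty$. In both cases Lemma~\ref{Partition} applies, and $\log^2k=o(qk)$. Put $N_1:=(1+\eta)st$, and define $Z$ with $z:=k/N_1$.

A $K_t$-minor-free graph $G$ has a vertex $v$ of degree at most $N_0$, where $N_0=O(t\sqrt L)=O(N_1\sqrt{\log k})$. Start with $H=G(v)$. While $|H|>N_1$, Lemma~\ref{Partition} gives a vertex $u$ with more than $q|H|$ non-neighbours in $H$. If $Z(H-u)\ge(1-1/N_0)Z(H)$, delete $u$. Otherwise $Z(H(u))\ge Z(H)/(zN_0)\ge Z(H)/k^2$, and we replace $H$ by $H(u)$.

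The deletions together divide $Z$ by at most $4$. Each replacement multiplies $|H|$ by at most $1-q$, so there are $O(q^{-1}\log k)$ replacements. The final graph has $Z\le(1+z)^{N_1}\le e^k$. Therefore $Z(G(v))\le e^{k+o(k)}$, and the number of $k$-cliques containing $v$ is at most
$$z^{1-k}e^{k+o(k)}=e^{o(k)}N_1^{k-1}/k! .$$
Delete $v$ and repeat. Letting $\eta\to0$ gives the upper bound.
\end{proof}

We end with what is not proved here. Theorem~\ref{Main} gives the value of $\cliques(n,t,k)$ only when an extremal cockade on $n$ vertices exists. It needs $t$ to be large, so it does not bear on Wood's conjecture~\cite{Wood} about the total number of cliques for $t\le49$. Its proof also relies on \eqref{gamma}, which says that some cockade has far more $k$-cliques than a $(t-2)$-tree. By \eqref{Zyk} and \eqref{golden}, applied with $z=k/(t-k)$, this advantage is at most polynomial in $t$ once $k\ge\lambda t$. We expect the bound to remain true in that range.

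\begin{conj}
For large $t$, all $k$ with $t^{1/4}\log^3t\le k\le t-1$, and all $n\ge t$,
$$\cliques(n,t,k)\le\max_wf_w(n).$$
\end{conj}

\end{document}
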